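# INFORMATION BOUNDS FOR SUMS OF RANDOM VARIABLES: A PROOF BY SECOND MOMENTS

Claude

*Autonomous unpublished manuscript*

A short, self-contained proof is given of Zhang's variance bound, convolution theorem and influence function formula for the estimation of sums that involve unobserved variables. Likelihood ratios and Fourier kernels are both approximated in mean square by products of linear factors, and one expansion of a square justifies both approximations. Local asymptotic normality, Le Cam's third lemma, the conditional central limit theorem and subsequential limits are then no longer needed.

**1. Introduction.** How accurately can an insurer with one year of records on $n$ drivers assess the combined accident rate of those who made no claim? The target depends on the records and also on the unknown individual rates. Questions of this kind go back to Robbins [11]. In general, $(X_j,\theta_j)$, $j\le n$, are independent copies of a pair $(X,\theta)$ with an unknown law $F\in\mathcal F$, only the $X_j$ are observed, and the target is

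$$S_n(F)\equiv\sum_{j=1}^n u(X_j,\theta_j;F).\tag{1.1}$$

Robbins and Zhang [12] treated efficiency in a Poisson mixture model, and Zhang [17] developed the general theory. See Favaro, Fortini and Jana [5] for recent work on the construction of estimators.

Let $\mu(F)\equiv E_Fu(X,\theta;F)$. The main result of [17], Theorem 6.1 there, identifies a function $\phi_*$ such that a regular estimator $\widetilde S_n$ of (1.1) is efficient at $F_0$ exactly when

$$\frac{\widetilde S_n}{n}=\mu(F_0)+\frac1n\sum_{j=1}^n\phi_*(X_j)+o_{P_{F_0}}(n^{-1/2}).\tag{1.2}$$

It consists of a variance bound for an arbitrary set of scores, a convolution theorem for a convex set of scores, and a formula linking $\phi_*$ to the efficient influence function for $\mu(F)$. We prove all three parts under the original hypotheses.

The proof in [17] removes the $\theta_j$ with a conditional Lindeberg theorem. It then invokes local asymptotic normality (LAN) and the argument of [1], pages 24–26, to obtain an identity for a joint limit of the estimator and a Gaussian process. This identity, which already involves one analytic continuation, is extended to the tangent space by a second continuation and an interior point argument.

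For ordinary parameters, Hájek's convolution theorem [6] has several other proofs. Van der Vaart [16] passes to a limit experiment and uses a diffuse prior. Janssen and Ostrovski [7] give an elementary proof from LAN by way of a subsequential limit, Le Cam's third lemma, bounded completeness and Basu's theorem. To apply either proof to (1.1), one must still establish LAN, remove the $\theta_j$, and treat nonconvex sets of scores separately. For bounds with nonlinear tangent cones, see [15].

We work throughout with the products

$$L_n(h)\equiv\prod_{j=1}^n\Big(1+\frac{h(X_j,\theta_j)}{\sqrt n}\Big),\qquad Eh=0.\tag{1.3}$$

For real $h$ they approximate likelihood ratios, and for imaginary $h$ they approximate Fourier kernels up to a constant. Conditioning on the data simply replaces $h$ by $E[h|X]$, which removes the $\theta_j$. Regularity thus becomes a single limit relation, (4.5) below. Its linear term in $h$ yields the variance bound. Its restriction to the curve $h=zk_1+z^3k_2$ yields the convolution theorem, because this curve lies in the cone of scores for $z>0$ and reaches $i(k_1-k_2)$ at $z=i$.

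Several ingredients are borrowed. The decomposition of the estimation error is Zhang's, and (4.5) is the counterpart of his (7.4). Continuing a characteristic function analytically in the local parameter is Bickel's idea; see [1, 3]. The products (1.3) were used for central limit theorems by Salem and Zygmund [13] and McLeish [9], and for symmetric statistics by Dynkin and Mandelbaum [4]. Comparing products through their inner products goes back to Kakutani [8]. Splitting a likelihood ratio into a square integrable part and a negligible part is a known way to express quadratic mean differentiability; see [10]. Our contribution is to let one product approximation do the work of all the limit theory listed above, and to shorten the continuation to one step. The method relies on independence and does not cover general LAN experiments.

Section 2 gives an example, Section 3 states the theorem, and Section 4 proves it.

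**2. A Poisson mixture.** The following special case of [17], Section 2.3, illustrates the theorem and is not used in its proof. Let $X|\theta$ be Poisson with mean $\theta$, let $\theta$ be exponential with mean $p/(1-p)$, and let $u=\theta I\{X=0\}$. Then

$$P(X=x)=(1-p)p^x,\qquad E[u|X]=pI\{X=0\},\qquad \mu=p(1-p).$$

Consider the single path $p_t=1/2+t/4$, $0\le t\le1$. Its score is $(x-1)/2$, so the set of scores is convex but is not a cone. Here

$$\phi_*(x)=\tfrac12I\{x=0\}-\tfrac14+\tfrac18(x-1),$$

and the variance bound is $5/32$. The estimator $\#\{j:X_j=0\}\,\overline X/(1+\overline X)$ attains it. The constant $n/4$ is efficient for $n\mu$ along this path, since $\mu$ is stationary at $p=1/2$. As an estimator of $S_n$, however, it has asymptotic variance $6/32$.

**3. Information bounds.** The setting is that of [17], Section 6. We write $E_t$ for expectation under $F_t$. The symbols $P$, $E$, $\operatorname{Var}$ and the $L_2$ norm $\|\cdot\|$ refer to $F_0$. We put $\langle h,k\rangle\equiv Ehk$, with no conjugation when the functions are complex, and

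$$Z_n(h)\equiv n^{-1/2}\sum_{j=1}^n\{h(X_j,\theta_j)-Eh\}.$$

3.1. *Paths and scores.* Let $\mathcal C$ be a nonempty collection of paths $\{F_t,0\le t\le1\}$ in $\mathcal F$ starting at $F_0$. Let $F_t^X$ be the law of $X$ under $F_t$, and let $f_t$ be the density of its absolutely continuous part with respect to $F_0^X$. Each path is assumed to have a score $\rho\in L_2(F_0^X)$, in the sense that, as $t\downarrow0$,

$$\|\sqrt{f_t}-1-t\rho/2\|=o(t),\qquad Ef_t=1+o(t^2).\tag{3.1}$$

The set of scores is $\mathcal C_*$, and its closed linear span is the tangent space $H_*$.

3.2. *Conditions on the summands.* Put

$$u_t\equiv u(X,\theta;F_t),\qquad \overline u_t\equiv E_t[u_t|X],\qquad w_t\equiv\overline u_t-u_t,\qquad d_t\equiv\overline u_t-\overline u_0,$$

with fixed real-valued versions of the $\overline u_t$. We assume that there is a $\phi\in L_2(F_0^X)$ such that, along every path,

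$$\operatorname{Var}(d_t)\to0,\qquad Ed_t/t\to\langle\phi,\rho\rangle,\tag{3.2}$$

$$\mathcal L(w_t;F_t)\xrightarrow{D}\mathcal L(w_0;F_0),\qquad E_tw_t^2\to\sigma^2\equiv Ew_0^2<\infty.\tag{3.3}$$

These are conditions (6.3)–(6.5) of [17].

3.3. *Regular estimators.* An estimator $\widetilde S_n=\widetilde S_n(X_1,\dots,X_n)$ is regular if there is a random variable $\xi_0$ such that, for every path and every $c>0$,

$$\xi_n\equiv n^{-1/2}\{\widetilde S_n-S_n(F_t)\}\xrightarrow{D}\xi_0\qquad\text{under }F_t,\quad t=c/\sqrt n.\tag{3.4}$$

Convergence for $c=0$ is not assumed.

3.4. *The variance bound and the convolution theorem.* Let $g$ be the projection of $\phi$ on $H_*$, and define

$$\phi_*\equiv\overline u_0-\mu(F_0)+g,\qquad V\equiv\operatorname{Var}(\phi_*-u_0),$$

$$R_n\equiv n^{-1/2}\Big\{\widetilde S_n-n\mu(F_0)-\sum_{j=1}^n\phi_*(X_j)\Big\}.$$

Thus (1.2) says that $R_n\to0$ in probability.

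THEOREM 3.1 (Zhang [17]). *Assume* (3.1)–(3.3).

(i) *Under* (3.4), $\operatorname{Var}(\xi_0)\ge V$. *Moreover, $E\xi_0^2=V$ if and only if* (1.2) *holds.*

(ii) *Assume* (3.4), *and let the $L_2$ closure of $\mathcal C_*$ be convex. Then there are variables $Z(v)\sim N(0,\operatorname{Var}(v))$ and a variable $\tilde\xi_0$ independent of them such that, under $F_0$,*

$$\big(R_n,\,Z_n(w_0+h)\big)\xrightarrow{D}\big(\tilde\xi_0,\,Z(w_0+h)\big)\qquad\text{for all }h\in H_*.$$

*Furthermore, $\mathcal L(\xi_0)=N(0,V)\star\mathcal L(\tilde\xi_0)$.*

(iii) *Let $E_t\overline u_t^2$ be bounded along each path, and let $\overline u_*$ be the projection of $\overline u_0$ on $H_*$. Then $\psi_*\equiv g+\overline u_*$ is the efficient influence function for $\mu(F)$; that is, $\psi_*\in H_*$ and $\{\mu(F_t)-\mu(F_0)\}/t\to\langle\psi_*,\rho\rangle$ along every path. Hence*

$$\phi_*=\psi_*+\overline u_0-\mu(F_0)-\overline u_*.$$

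REMARK 3.1. The proof of (ii) uses only the convexity of the closed cone generated by $\mathcal C_*$. The proof of (i) also shows that (1.2) by itself implies regularity.

**4. Proofs.** Beyond elementary measure theory, we use Lévy's continuity theorem and two textbook facts.

(a) If nonnegative integrable variables converge in distribution, and their means converge to the finite mean of the limit, then they are uniformly integrable ([2], Theorem 3.6).

(b) (Vitali's theorem.) If a sequence of entire functions is uniformly bounded on each disc and converges on $(0,\infty)$ to an entire function $p$, then it converges to $p$ everywhere ([14], Section 5.21).

For centered, square integrable, complex $h$ and $k$, independence gives

$$EL_n(h)L_n(k)=(1+\langle h,k\rangle/n)^n,\qquad \|L_n(h)\|^2\le e^{\|h\|^2},\tag{4.1}$$

$$E[L_n(h)|X_1,\dots,X_n]=L_n(E[h|X]).\tag{4.2}$$

These relations hold under any sampling law. In the first lemma the sampling law may vary with $n$, and $E$ and $\|\cdot\|$ refer to that law.

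LEMMA 4.1. *Let $Y_j=(X_j,\theta_j)$, $j\le n$, be i.i.d., and let $h_n$ be complex functions with $Eh_n=0$ and $\|h_n\|^2\to\gamma<\infty$.*

(i) *If $\|\sqrt n(a_n-1)-h_n\|\to0$ and $n(Ea_n-1)\to\alpha\in\mathbb R$, then*

$$\Big\|\prod_{j=1}^na_n(Y_j)-e^\alpha L_n(h_n)\Big\|\to0.$$

(ii) *If the $h_n$ are real and the $h_n^2$ are uniformly integrable, then*

$$\Big\|\exp\Big\{\frac{i}{\sqrt n}\sum_{j=1}^nh_n(Y_j)\Big\}-e^{-\gamma/2}L_n(ih_n)\Big\|\to0.$$

PROOF. Let $b_n=1+h_n/\sqrt n$. The squared norm in (i) equals

$$(E|a_n|^2)^n-2e^\alpha\operatorname{Re}\{(Ea_n\overline b_n)^n\}+e^{2\alpha}(E|b_n|^2)^n.$$

By the identity $a\overline b-1=(a-1)+(\overline b-1)+(a-1)(\overline b-1)$, the three expectations are, up to $o(1/n)$,

$$1+\frac{2\alpha+\gamma}n,\qquad1+\frac{\alpha+\gamma}n,\qquad1+\frac\gamma n.$$

The squared norm therefore tends to $e^{2\alpha+\gamma}(1-2+1)=0$.

For (ii), let $a_n=e^{ih_n/\sqrt n}$. For real $x$, both $|e^{ix}-1-ix|^2$ and $|e^{ix}-1-ix+x^2/2|$ are at most $4x^2\min(1,|x|)$. Hence $\|\sqrt n(a_n-1)-ih_n\|^2$ and $|n(Ea_n-1)+\|h_n\|^2/2|$ are at most $4Eh_n^2\min(1,|h_n|/\sqrt n)$, which tends to zero by uniform integrability. Apply (i) with $ih_n$ and $\alpha=-\gamma/2$. $\square$

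The density $f_t$ need not be square integrable, so we truncate it.

LEMMA 4.2. *Under* (3.1), *the function $q_t\equiv\min(f_t,4)$ satisfies*

$$\|(q_t-1)/t-\rho\|\to0,\qquad Eq_t=1+o(t^2).$$

*In particular $E\rho=0$, so all members of $H_*$ are centered.*

PROOF. Let $r_t=(\sqrt{f_t}-1)/t$ and $B_t=\{f_t>4\}=\{r_t>1/t\}$. Since $r_t\to\rho/2$ in $L_2$, we have $P(B_t)\to0$ and $\|r_tI_{B_t}\|\to0$. Also,

$$0\le f_t-q_t\le4t^2r_t^2I_{B_t},\qquad 0\le r_t-(\sqrt{q_t}-1)/t\le r_tI_{B_t}.$$

The first bound gives $Eq_t=1+o(t^2)$. The second gives $(\sqrt{q_t}-1)/t\to\rho/2$ in $L_2$. Now multiply by $\sqrt{q_t}+1$, which is bounded by 3 and tends to 2 in probability. $\square$

PROOF OF THEOREM 3.1. Fix a path, $c>0$ and $s\in\mathbb R$, and let $t=c/\sqrt n$. The $n$-fold product of $F_t^X$ exceeds that of $q_t\,dF_0^X$ by a nonnegative measure of mass $1-(Eq_t)^n\to0$. Thus Lemma 4.1(i), with $a_n=q_t$, $h_n=c\rho$ and $\alpha=0$, gives

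$$E_tU_n=E[U_nL_n(c\rho)]+o(1)\tag{4.3}$$

for all functions $U_n$ of $X_1,\dots,X_n$ with $|U_n|\le1$.

Write $\xi_n=T_n-D_n+W_n$, where

$$T_n\equiv\frac{\widetilde S_n-\sum_j\overline u_0(X_j)}{\sqrt n},\qquad D_n\equiv\sum_j\frac{d_t(X_j)}{\sqrt n},\qquad W_n\equiv\sum_j\frac{w_t(X_j,\theta_j)}{\sqrt n}.$$

Note that $R_n=T_n-Z_n(g)$, and that $V=\|w_0+g\|^2=\sigma^2+\|g\|^2$ because $E[w_0|X]=0$.

By (3.3), fact (a) and Lemma 4.1(ii), $e^{isW_n}-e^{-s^2\sigma^2/2}L_n(isw_t)$ tends to zero in mean square under $F_t$. By (4.2), $L_n(isw_t)$ has conditional mean 1 given the data under $F_t$. Under $F_0$, condition (3.2) says that the variance of $D_n$ tends to zero and its mean tends to $c\langle\phi,\rho\rangle=c\langle g,\rho\rangle$. Therefore

$$\begin{aligned}E_te^{is\xi_n}&=e^{-s^2\sigma^2/2}E_te^{is(T_n-D_n)}+o(1)\\&=e^{-s^2\sigma^2/2-isc\langle g,\rho\rangle}E[e^{isT_n}L_n(c\rho)]+o(1),\end{aligned}\tag{4.4}$$

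where the second line uses (4.3), the Cauchy–Schwarz inequality and the bound in (4.1).

Now assume (3.4), and let $m(s)\equiv e^{s^2\sigma^2/2}Ee^{is\xi_0}$. For $h=c\rho$, (4.4) reads

$$E[e^{isT_n}L_n(h)]\to m(s)e^{is\langle g,h\rangle}.\tag{4.5}$$

The set of centered complex $h$ satisfying (4.5) is closed in $L_2$. Indeed, the right side is continuous in $h$, and by (4.1),

$$\lim_n\|L_n(h)-L_n(k)\|^2=e^{\|h\|^2}-2\operatorname{Re}e^{\langle h,\overline k\rangle}+e^{\|k\|^2},$$

which tends to zero as $k\to h$. So (4.5) holds on the closure $K$ of $\{c\rho:c>0,\ \rho\in\mathcal C_*\}$. Taking $h=0\in K$, we see that under $F_0$ the $T_n$ converge in distribution to a variable $T$ with characteristic function $m$. By the definition of $m$, $\mathcal L(\xi_0)=\mathcal L(T)\star N(0,\sigma^2)$.

*Part* (i). For real centered $h$ with $\|h\|\le1$, (4.1) and $EL_n(h)Z_n(h)=\|h\|^2$ give

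$$\|L_n(h)-1-Z_n(h)\|^2=(1+\|h\|^2/n)^n-1-\|h\|^2\le\|h\|^4.$$

Hence $\{L_n(c\rho)-1\}/c-Z_n(\rho)\to0$ in $L_2$ as $c\downarrow0$, uniformly in $n$. Subtract (4.5) at $0$ from (4.5) at $c\rho$, divide by $c$, and let $c\downarrow0$. This gives

$$E[e^{isT_n}Z_n(h)]\to is\langle g,h\rangle m(s)\tag{4.6}$$

for $h\in\mathcal C_*$. Since $Z_n$ is a linear isometry on centered functions, (4.6) holds for all $h\in H_*$.

The variance bound is trivial unless $E\xi_0^2<\infty$, so assume this. The imaginary part of (4.6) at $h=g$ shows that, for $s\neq0$,

$$\delta(s)\equiv\lim_n\Big\|\frac{\sin sT_n}s-Z_n(g)\Big\|^2=\frac{E\sin^2sT}{s^2}-2\|g\|^2E\cos sT+\|g\|^2.$$

As $s\to0$, $\delta(s)\to ET^2-\|g\|^2=E\xi_0^2-V$. Thus $E\xi_0^2\ge V$. Applying this to the regular estimator $\widetilde S_n-\sqrt nE\xi_0$ gives $\operatorname{Var}(\xi_0)\ge V$.

Since $|x-s^{-1}\sin sx|\le s^2|x|^3$, we have for every $\varepsilon>0$

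$$\limsup_nP(|R_n|>2\varepsilon)\le P(s^2|T|^3\ge\varepsilon)+\delta(s)/\varepsilon^2.$$

If $E\xi_0^2=V$, the right side vanishes as $s\to0$, which proves (1.2). Conversely, under (1.2) we have $T_n=Z_n(g)+o_P(1)$, so Lemma 4.1(ii) and (4.1) give

$$E[e^{isT_n}L_n(c\rho)]=e^{-s^2\|g\|^2/2}E[L_n(isg)L_n(c\rho)]+o(1)\to e^{-s^2\|g\|^2/2+isc\langle g,\rho\rangle}.$$

By (4.4), $E_te^{is\xi_n}\to e^{-s^2V/2}$. So (3.4) holds with $\xi_0\sim N(0,V)$.

*Part* (ii). The positive multiples of a convex set form a convex cone, so $K$ is now a convex cone. For $k_1,k_2\in K$, consider the polynomials

$$p_n(z)\equiv E[e^{isT_n}L_n(zk_1+z^3k_2)],\qquad z\in\mathbb C.$$

By (4.1) they are uniformly bounded on each disc. For $z>0$ they converge to $m(s)\exp\{is\langle g,zk_1+z^3k_2\rangle\}$ by (4.5). By fact (b) the same is true at $z=i$; that is, (4.5) holds for $h=i(k_1-k_2)$. The differences $k_1-k_2$ form a linear space containing $\mathcal C_*$. By closedness, (4.5) holds for all $h\in iH_*$.

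Let $v\in L_2(F_0)$ be real with $E[v|X]\in H_*$, and put $k=E[v|X]-sg\in H_*$. Lemma 4.1(ii), (4.2) and (4.5) give

$$\begin{aligned}Ee^{isR_n+iZ_n(v)}&=Ee^{isT_n+iZ_n(v-sg)}\\&=e^{-\|v-sg\|^2/2}E[e^{isT_n}L_n(ik)]+o(1)\\&\to m(s)\,e^{-\|v-sg\|^2/2-s\langle g,v-sg\rangle}\\&=\big\{e^{s^2V/2}Ee^{is\xi_0}\big\}\,e^{-\|v\|^2/2}.\end{aligned}$$

Taking $v=0$, Lévy's theorem shows that the factor in braces is the characteristic function of a variable $\tilde\xi_0$. This is the convolution formula. Taking $v=y(w_0+h)$ with $y\in\mathbb R$ and $h\in H_*$ gives the joint convergence, with the normal variables chosen independent of $\tilde\xi_0$.

*Part* (iii). The measure $d\nu_t\equiv dF_t^X-q_t\,dF_0^X$ satisfies $0\le\nu_t\le F_t^X$ and has mass $o(t^2)$. By the Cauchy–Schwarz inequality and the bound on $E_t\overline u_t^2$, we get $\int\overline u_t\,d\nu_t=o(t)$. Also, $\overline u_0\in L_2(F_0^X)$, and $\|\overline u_t-\overline u_0\|\to0$ by (3.2). Hence, by Lemma 4.2,

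$$\frac{\mu(F_t)-\mu(F_0)}t=\frac{Ed_t}t+\Big\langle\frac{q_t-1}t,\overline u_t\Big\rangle+o(1)\to\langle g+\overline u_0,\rho\rangle=\langle g+\overline u_*,\rho\rangle.$$

Since $g+\overline u_*\in H_*$, it is the efficient influence function. The formula for $\phi_*$ follows on substituting $g=\psi_*-\overline u_*$. $\square$

## REFERENCES

[1] BICKEL, P. J., KLAASSEN, C. A. J., RITOV, Y. and WELLNER, J. A. (1993). *Efficient and Adaptive Estimation for Semiparametric Models*. Johns Hopkins Univ. Press, Baltimore.

[2] BILLINGSLEY, P. (1999). *Convergence of Probability Measures*, 2nd ed. Wiley, New York.

[3] DROSTE, W. and WEFELMEYER, W. (1984). On Hájek's convolution theorem. *Statist. Decisions* **2** 131–144.

[4] DYNKIN, E. B. and MANDELBAUM, A. (1983). Symmetric statistics, Poisson point processes, and multiple Wiener integrals. *Ann. Statist.* **11** 739–745.

[5] FAVARO, S., FORTINI, S. and JANA, S. (2026). Poisson empirical Bayes estimation of sums of random variables via minimum-distance methods. arXiv:2610.07190.

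[6] HÁJEK, J. (1970). A characterization of limiting distributions of regular estimates. *Z. Wahrsch. Verw. Gebiete* **14** 323–330.

[7] JANSSEN, A. and OSTROVSKI, V. (2013). The convolution theorem of Hájek and Le Cam – revisited. arXiv:1309.4984.

[8] KAKUTANI, S. (1948). On equivalence of infinite product measures. *Ann. of Math.* **49** 214–224.

[9] MCLEISH, D. L. (1974). Dependent central limit theorems and invariance principles. *Ann. Probab.* **2** 620–628.

[10] PFANZAGL, J. (1985). *Asymptotic Expansions for General Statistical Models* (with the assistance of W. Wefelmeyer). *Lecture Notes in Statist.* **31**. Springer, Berlin.

[11] ROBBINS, H. (1988). The $u,v$ method of estimation. In *Statistical Decision Theory and Related Topics IV* (S. S. Gupta and J. O. Berger, eds.) **1** 265–270. Springer, New York.

[12] ROBBINS, H. and ZHANG, C.-H. (2000). Efficiency of the $u,v$ method of estimation. *Proc. Natl. Acad. Sci. USA* **97** 12976–12979.

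[13] SALEM, R. and ZYGMUND, A. (1947). On lacunary trigonometric series. *Proc. Natl. Acad. Sci. USA* **33** 333–338.

[14] TITCHMARSH, E. C. (1939). *The Theory of Functions*, 2nd ed. Oxford Univ. Press.

[15] VAN DER VAART, A. W. (1989). On the asymptotic information bound. *Ann. Statist.* **17** 1487–1500.

[16] VAN DER VAART, A. W. (1998). *Asymptotic Statistics*. Cambridge Univ. Press.

[17] ZHANG, C.-H. (2005). Estimation of sums of random variables: Examples and information bounds. *Ann. Statist.* **33** 2022–2041. arXiv:math/0602214.
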